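\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Lane--Emden problems with interior nodal line]{Solutions of Lane--Emden problems with interior nodal line: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a smooth bounded domain which contains the origin and is invariant under a finite group $G\subset O(2)$ with at least four rotations. We give a short proof that, for $p$ large, the Lane--Emden problem
\[
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\]
has a $G$-symmetric solution with two nodal domains whose nodal line avoids both $\partial\Omega$ and the origin. For simply connected domains this is a theorem of De Marchis, Ianni and Pacella. We show that a least energy symmetric nodal solution is positive on one circle about the origin and negative on another. This makes any study of the structure of the nodal set unnecessary, and also shows that the nodal line shrinks to the origin.
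\end{abstract}
\maketitle

\section{Introduction}

This note concerns the sign changing solutions of
\begin{equation}\label{problem}
\left\{\begin{array}{ll}-\Delta u=|u|^{p-1}u&\text{ in }\Omega,\\ u=0&\text{ on }\partial\Omega,\end{array}\right.\tag{$\mathcal E_p$}
\end{equation}
with $p>1$, in a smooth, bounded, connected open set $\Omega\subset\R^2$. The nodal domains of a solution $u$ are the components of $\{u\neq0\}$, and its nodal line is the closure of $\{x\in\Omega:u(x)=0\}$.

In a disc, the nodal line of a radial solution stays away from the boundary, whereas that of a least energy nodal solution reaches it \cite{AP}. For large $p$, De Marchis, Ianni and Pacella found solutions of the first kind in domains with only finitely many symmetries. As in their paper, the origin $O$ belongs to $\Omega$ throughout, and $u$ is called $G$-symmetric if $u\circ\gamma=u$ for all $\gamma\in G$.

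\begin{theorem}[{\cite[Theorem 1.1]{DIP1}}]\label{thmDIP}
Let $\Omega$ be simply connected and invariant under a finite group $G\subset O(2)$, and suppose that the orbit of each $x\in\overline\Omega\setminus\{O\}$ has at least four points. Then for all large $p$ there is a $G$-symmetric sign changing solution of \eqref{problem} which has two nodal domains and whose nodal line is disjoint from $\partial\Omega\cup\{O\}$.
\end{theorem}

\begin{remark}\label{rmkGroup}
Let $h$ be the number of rotations in $G$, so that they are the powers of the rotation $g$ by $2\pi/h$. The hypothesis on the orbits gives $h\ge4$. Indeed, if $G$ has no reflections, the orbit of any $x\ne O$ has $h$ points. Otherwise this is true of any $x\in\Omega\setminus\{O\}$ on the axis of a reflection.
\end{remark}

Our purpose is to give an elementary proof of Theorem \ref{thmDIP}. It does not use simple connectedness, and it locates the nodal line. We write $B_r(x)$ for the open disc of centre $x$ and radius $r$, and $B_r=B_r(O)$. A $G$-symmetric sign changing solution of \eqref{problem} will be called \emph{minimal} if it has the least Dirichlet integral among all such solutions.

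\begin{theorem}\label{thm}
Let $\Omega$ be invariant under a finite group $G\subset O(2)$ containing $h\ge4$ rotations, and let $\overline{B_\delta}\subset\Omega$. Minimal solutions exist for every $p>1$. Moreover there is $p_\delta$ such that, for $p\ge p_\delta$, every minimal solution $u_p$ has exactly two nodal domains and, up to a change of sign,
\[
u_p>0\ \text{ in }\overline{B_r},\qquad u_p<0\ \text{ in }\Omega\setminus B_R
\]
for some radii $0<r<R<\delta$ depending on $u_p$.
\end{theorem}

The nodal line of $u_p$ is then contained in the annulus $\{r<|x|<R\}$, so Theorem \ref{thm} implies Theorem \ref{thmDIP}.

\medskip

The proof in \cite{DIP1} has three parts. First, solutions are produced by the heat flow and a genus argument. Second, they are shown to have at most four nodal domains. This follows from a comparison with the positive solutions in a small disc and in an annulus, together with the sharp asymptotics of the Sobolev constant \cite{RW,AG}. Third, three lemmas \cite[Lemmas 4.1--4.3]{DIP1} exclude the unwanted nodal configurations. They rest on the Hartman--Wintner description of nodal sets \cite{HW}, on a case analysis of crossing plane curves, and on the Hopf lemma.

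It is already observed in the introduction of \cite{DIP1} that minimal solutions can be used in place of the heat flow. This is the shortest earlier proof known to us, and it keeps the second and third parts. The same topological lemmas are used again in \cite{DIP3}. Minimal solutions in the disc are studied in \cite{GI,GS}, and the description of their nodal sets in \cite{GS} relies on \cite{RW}, \cite{HW} and an angular monotonicity theorem.

We keep from \cite{DIP1} the use of minimal solutions and the key observation that $p\|\nabla u_p\|_2^2$ stays below $5\cdot8\pi e$. The difference is that we do not count nodal domains. We prove instead that
\begin{center}
\emph{$u_p$ is positive on a whole circle about $O$, and negative on another one.}
\end{center}
If the positive part of $u_p$ had a zero on every small circle about $O$, it would satisfy a Hardy inequality. It would then be small on average between its $h$ symmetric peaks, each peak would cost $8\pi e$, and the negative part would cost a further $8\pi e$. This is too much. Since circles about $O$ are connected and $G$-invariant, minimality and the maximum principle then give Theorem \ref{thm} in a few lines. The three topological lemmas are not needed. Neither are the asymptotics of the Sobolev constant, because the cost of a peak comes from the mean value and Cauchy--Schwarz inequalities.

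The idea of placing disjoint discs around the rotated copies of a peak comes from \cite{DIP2,DIP3}. There it is combined with blow-up analysis to show, among other things, that the nodal line shrinks to $O$, under the assumption $h\ge4e$ in \cite{DIP2} and under a bound on the Morse index in \cite{DIP3}. Other sources are indicated where they are relevant. The only facts we use without proof are the basic properties of $H^1_0(\Omega)$ and of subharmonic functions, and standard elliptic regularity.

\medskip

Section \ref{secEnergy} contains the existence of minimal solutions and the two energy bounds. The two circles are found in Section \ref{secCircles}. In Section \ref{secProof} we deduce Theorem \ref{thm} and comment on the parabolic statement of \cite{DIP1}.

\section{Energy estimates}\label{secEnergy}

From now on $\Omega$, $G$, $h$ and $\delta$ are as in Theorem \ref{thm}. Functions in $H^1_0(\Omega)$ are extended by zero to $\R^2$, $u^\pm=\max\{\pm u,0\}$, and $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. For $v\in H^1_0(\Omega)\setminus\{0\}$ put
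\[
a(v)=\|\nabla v\|_2^2,\qquad b(v)=\|v\|_{p+1}^{p+1},
\]
\[
Q_p(v)=a(v)^{\frac{p+1}{p-1}}\,b(v)^{-\frac2{p-1}}=\left(\frac{\|\nabla v\|_2^2}{\|v\|_{p+1}^2}\right)^{\frac{p+1}{p-1}}.
\]
Let $\mathcal S$ be the set of $G$-symmetric $u\in H^1_0(\Omega)$ with $u^+\ne0$ and $u^-\neq0$, and define
\[
J_p(u)=Q_p(u^+)+Q_p(u^-),\qquad c_p=\inf_{\mathcal S}J_p .
\]
The value $J_p(u)$ does not change if $u^+$ and $u^-$ are multiplied by two positive constants.

A weak solution $u$ of \eqref{problem} belongs to $C^2(\overline\Omega)$, so its extension is Lipschitz on $\R^2$. If $D$ is a nonempty union of nodal domains, then $u=0$ on $\partial D$. Hence $u\chi_D$ is Lipschitz and belongs to $H^1_0(\Omega)$. Testing \eqref{problem} with it gives
\begin{equation}\label{nehari}
a(u\chi_D)=b(u\chi_D)=Q_p(u\chi_D).
\end{equation}
In particular $J_p(u)=a(u)=b(u)$ for every solution $u\in\mathcal S$.

The next lemma is the symmetric form of a well known result, see \cite{CCN,BWW} and, for a formulation close to ours, \cite{CTV}. We include a direct proof, which needs no deformation or degree argument.

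\begin{lemma}\label{lemmaMin}
For every $p>1$ the infimum $c_p$ is attained at a solution of \eqref{problem}. Consequently minimal solutions $u_p$ exist, and they satisfy $a(u_p)=b(u_p)=c_p$.
\end{lemma}

\begin{proof}
Take a minimizing sequence with $\|u_n^\pm\|_{p+1}=1$. It is bounded in $H^1_0(\Omega)$. Along a subsequence, $u_n^\pm\to u^\pm$ strongly in $L^{p+1}$ and weakly in $H^1_0$ for some $u\in\mathcal S$, which is therefore a minimizer. After multiplying $u^+$ and $u^-$ by positive constants we have $a(u^\pm)=b(u^\pm)$.

Let $\varphi\in C_c^\infty(\Omega)$ be $G$-symmetric with $|\varphi|\le1$, and set $w_t=u+t\varphi$. We claim that, as $t\to0$,
\begin{equation}\label{Ot}
a(w_t^\pm)=a(u^\pm)+O(t),\qquad b(w_t^\pm)=b(u^\pm)+O(t).
\end{equation}
For $b$ this follows from $|w_t^\pm-u^\pm|\le|t|$. For $a$, let $z_t=(u-|t|)^+$. When $t$ is small, $z_t-u^-\in\mathcal S$, so minimality gives $Q_p(z_t)\ge Q_p(u^+)$. Since $|z_t-u^+|\le|t|$, we get
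\[
\|\nabla z_t\|_2\ge\frac{\|z_t\|_{p+1}}{\|u^+\|_{p+1}}\,\|\nabla u^+\|_2\ge\|\nabla u^+\|_2-C|t|.
\]
On $\{u>|t|\}$ we have $w_t>0$ and $\nabla w_t^+=\nabla z_t+t\nabla\varphi$. Hence $a(w_t^+)\ge a(u^+)-C|t|$, and in the same way $a(w_t^-)\ge a(u^-)-C|t|$. The upper bounds follow, because $a(w_t^+)+a(w_t^-)=a(w_t)=a(u)+O(t)$. This proves \eqref{Ot}.

At any point with $a=b>0$, the first order Taylor polynomial of $a^{\frac{p+1}{p-1}}b^{-\frac2{p-1}}$ is $\frac{p+1}{p-1}a-\frac2{p-1}b$. So \eqref{Ot} yields
\begin{align*}
J_p(w_t)&=\frac{p+1}{p-1}\,a(w_t)-\frac2{p-1}\,b(w_t)+O(t^2)\\
&=J_p(u)+\frac{2(p+1)}{p-1}\,t\int_\Omega\left(\nabla u\cdot\nabla\varphi-|u|^{p-1}u\varphi\right)+o(t).
\end{align*}
As $w_t\in\mathcal S$ for small $t$, the integral vanishes. For an arbitrary $\varphi\in C_c^\infty(\Omega)$ the integral is unchanged when $\varphi$ is replaced by its average over $G$. Thus $u$ solves \eqref{problem}.
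\end{proof}

The upper bound is due to \cite[Corollary 2.4]{DIP1}. We use the same geometry, an exponentially small disc inside an annulus, but a single explicit function. Its two parts are truncated logarithms of the kind used in \cite{Moser,RW} and in \cite{Grossi,DIP1}.

\begin{proposition}[Upper bound]\label{propUpper}
$\displaystyle\limsup_{p\to\infty}p\,c_p<5\cdot8\pi e$.
\end{proposition}

\begin{proof}
Let $\psi:[0,\infty)\to\R$ take the values $0,-1,0,1$ at $s=0,2,5,11$, be affine in between, and equal $1$ for $s\ge11$. Define $w_p\in\mathcal S$ by
\[
w_p(x)=\psi(s)\ \text{ if }|x|=\delta e^{-ps/24},\qquad w_p=0\ \text{ outside }B_\delta .
\]
In the variable $s$,
\[
p\,a(w_p^\pm)=48\pi\int_0^\infty|(\psi^\pm)'|^2\,ds,\qquad
b(w_p^\pm)=\frac{\pi\delta^2p}{12}\int_0^\infty\left(\psi^\pm e^{-s/12}\right)^p\psi^\pm\,ds .
\]
The first formula gives $p\,a(w_p^-)=40\pi$ and $p\,a(w_p^+)=8\pi$. Since $L^p$ norms tend to the supremum norm, the second gives $\|w_p^\pm\|_{p+1}\to\max_s\psi^\pm(s)e^{-s/12}$. This maximum is $e^{-1/6}$ for $\psi^-$ and $e^{-11/12}$ for $\psi^+$. As $p^{2/(p-1)}\to1$, we obtain
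\[
p\,c_p\le pJ_p(w_p)\longrightarrow40\pi e^{1/3}+8\pi e^{11/6}=\left(5e^{-2/3}+e^{5/6}\right)8\pi e .
\]
Finally $5e^{-2/3}+e^{5/6}<2.57+2.31<5$.
\end{proof}

Our lower bound is a local version, for solutions, of the estimate of Ren and Wei \cite{RW}. The first two steps of its proof are standard; compare \cite[Lemma 2.1]{DIP2} and the proof of \cite[Lemma 2.4]{WWWZ}.

\begin{proposition}[Lower bound near a peak]\label{propLower}
For $p$ in a sequence tending to $\infty$, let $v_p$ be the positive or the negative part of a sign changing solution of \eqref{problem}. Let $x_p$ be a maximum point of $v_p$, and let $m_p(r)$ be the mean of $v_p$ over $\partial B_r(x_p)$. If the radii $d_p>0$ are bounded and $m_p(d_p)\to0$, then
\[
\liminf_{p\to\infty}\ p\int_{B_{d_p}(x_p)}|\nabla v_p|^2\ge8\pi e .
\]
In particular, taking $d_p=\operatorname{diam}\Omega$, one always has $\liminf p\,a(v_p)\ge8\pi e$.
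\end{proposition}

\begin{proof}
Let $M=v_p(x_p)$. By \eqref{nehari},
\[
\lambda_1\|v_p\|_2^2\le a(v_p)=b(v_p)\le M^{p-1}\|v_p\|_2^2,
\]
so $M\ge1-o(1)$.

The function $v_p+\frac14M^p|x-x_p|^2$ is subharmonic in $\R^2$. Indeed, where $v_p>0$ its Laplacian is $M^p-v_p^p\ge0$, and at a zero of $v_p$ the sub-mean value inequality holds for each of the two summands. Hence, with $\mu=(pM^{p-1})^{-1/2}$,
\[
m_p(r)\ge M-\frac{M^pr^2}4\ge\Big(1-\frac1{4p}\Big)M\qquad\text{for }0<r\le\mu .
\]
It follows that $d_p>\mu$ for large $p$, and that $m_p(\mu)-m_p(d_p)\ge(1-o(1))M$. Integrating along rays and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{CS}
\begin{split}
(1-o(1))M&\le\frac1{2\pi}\int_{\mu<|x-x_p|<d_p}\frac{|\nabla v_p|}{|x-x_p|}\,dx\\
&\le\left(\frac1{2\pi}\,\log\frac{d_p}\mu\,\int_{B_{d_p}(x_p)}|\nabla v_p|^2\right)^{1/2}.
\end{split}
\end{equation}
Since $d_p$ is bounded and $\log M^2\le M^2/e$,
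\[
\log\frac{d_p}{\mu}=\log(d_p\sqrt p)+\frac{p-1}4\log M^2\le(1+o(1))\,\frac{pM^2}{4e}.
\]
We insert this in \eqref{CS}, square, and cancel $M^2$.
\end{proof}

\section{A preliminary result: circles of constant sign}\label{secCircles}

This is the only step in which $h\ge4$ is used.

\begin{proposition}\label{propCircles}
There is $p_\delta$ such that, if $p\ge p_\delta$ and $u_p$ is a minimal solution, then $u_p>0$ on $\partial B_r$ and $u_p<0$ on $\partial B_R$ for some $r,R\in(0,\delta)$.
\end{proposition}

\begin{proof}
Since $-u_p$ is minimal too, it suffices to find $r$. Suppose that, along a sequence $p\to\infty$, there are minimal solutions $u_p$ such that $v_p=u_p^+$ has a zero on $\partial B_r$ for every $r\in(0,\delta)$.

\medskip\noindent
\emph{Step 1: a Hardy inequality.} Integrating along the circle from a zero, we have $\max_{\partial B_r}v_p\le\int_{\partial B_r}|\nabla v_p|$ for almost every $r\in(0,\delta)$. By the Cauchy--Schwarz inequality,
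\[
\int_{\partial B_r}v_p^2\le(2\pi r)^2\int_{\partial B_r}|\nabla v_p|^2 .
\]
We divide by $r^2$ and integrate over $(0,\delta)$, and we use the Poincar\'e inequality for the part outside $B_\delta$. Since $a(v_p)\le c_p\to0$ by Proposition \ref{propUpper}, this gives
\begin{equation}\label{hardy}
\int_{\R^2}\frac{v_p^2}{|x|^2}\le\Big(4\pi^2+\frac1{\delta^2\lambda_1}\Big)\,a(v_p)\longrightarrow0 .
\end{equation}

\medskip\noindent
\emph{Step 2: counting the peaks.} Let $x_p$ and $m_p$ be as in Proposition \ref{propLower}. By continuity $v_p(O)=0$, so $x_p\ne O$. On the disc $U_p=B_{|x_p|/h}(x_p)$ we have $|x|\le2|x_p|$. Hence, by \eqref{hardy},
\[
\frac1{|U_p|}\int_{U_p}v_p^2\le\frac{4h^2}{\pi}\int_{\R^2}\frac{v_p^2}{|x|^2}\longrightarrow0 .
\]
So the mean of $v_p$ over $U_p$ tends to $0$. This mean is a weighted average of $m_p$ over the interval $(0,|x_p|/h)$, and therefore we can choose $d_p$ in that interval with $m_p(d_p)\to0$.

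Let $g\in G$ be the rotation by $2\pi/h$. The points $g^jx_p$, $j=0,\dots,h-1$, are at mutual distance at least $2|x_p|\sin(\pi/h)\ge4|x_p|/h$. Thus the $h$ discs $B_{d_p}(g^jx_p)$ are disjoint, and by symmetry $|\nabla v_p|^2$ has the same integral over each of them. Proposition \ref{propLower}, applied to $v_p$ and to $u_p^-$, now gives
\[
p\,c_p\ge h\,p\int_{B_{d_p}(x_p)}|\nabla v_p|^2+p\,a(u_p^-)\ge(h+1)\,8\pi e-o(1).
\]
As $h+1\ge5$, this contradicts Proposition \ref{propUpper}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{secProof}

\begin{proof}[Proof of Theorem \ref{thm}]
Minimal solutions exist by Lemma \ref{lemmaMin}. Let $u=u_p$ be one of them, with $p\ge p_\delta$, and let $r\ne R$ be given by Proposition \ref{propCircles}. Replacing $u$ by $-u$ if necessary, we assume $r<R$.

Let $D_+$ and $D_-$ be the nodal domains containing $\partial B_r$ and $\partial B_R$ respectively. For $\gamma\in G$, the set $\gamma D_\pm$ is a nodal domain containing the same circle as $D_\pm$, so $\gamma D_\pm=D_\pm$. Hence $w=u\chi_{D_+\cup D_-}$ belongs to $\mathcal S$. By Lemma \ref{lemmaMin} and \eqref{nehari},
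\[
\int_\Omega|u|^{p+1}=c_p\le J_p(w)=\int_{D_+\cup D_-}|u|^{p+1}.
\]
Therefore $u$ has no other nodal domain: $\{u>0\}=D_+$ and $\{u<0\}=D_-$.

The connected set $D_-$ contains $\partial B_R$ and misses $\partial B_r$, so it misses $B_r$. Thus $u\ge0$ in $B_r$. Being superharmonic there and positive on $\partial B_r$, $u$ is positive in $\overline{B_r}$.

Likewise, $D_+$ contains $\partial B_r$ and misses $\partial B_R$, so it lies in $B_R$. Thus $u$ is nonpositive and subharmonic in $\Omega\setminus\overline{B_R}$. Since $\Omega$ is connected, the closure of each component of this set meets $\partial B_R$, where $u<0$. By the strong maximum principle, $u<0$ in $\Omega\setminus B_R$.
\end{proof}

\begin{remark}
In \cite{DIP1}, Theorem \ref{thmDIP} is derived from a result on the equation $v_t-\Delta v=|v|^{p-1}v$ with Dirichlet conditions \cite[Theorem 1.3]{DIP1}. It states that, for large $p$, there is a $G$-symmetric datum $v_0\in H^1_0(\Omega)$ with two nodal domains such that the solution is global and changes sign at all times, and such that $\omega(v_0)$ is nonempty and consists of solutions as in Theorem \ref{thmDIP}. This statement follows from Theorem \ref{thm} as well: for $v_0=u_p$ the solution is stationary and $\omega(v_0)=\{u_p\}$. Our argument says nothing about the evolution of the particular data constructed in \cite{DIP1}.
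\end{remark}

\end{document}
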